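# Finitary cohomology, Eilenberg–Mac Lane spaces, and a finiteness obstruction in $K_{-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton proved that if $G$ lies in Kropholler's class $\mathbf{LH}\mathfrak F$ and $H^n(G,-)$ commutes with filtered colimits for all large $n$, then $G\times\mathbb Z$ has an Eilenberg–Mac Lane space with finitely many cells in each large dimension. He asked whether this holds for all groups. We prove that it does, with explicit degrees. We then show that a single obstruction in $K_{-1}(\mathbb ZG)$ decides whether the factor $\mathbb Z$ can be omitted. Finally, we construct finitely presented groups of finite virtual cohomological dimension for which it cannot be omitted.

## 1. Introduction

A functor $\Phi$ from modules to abelian groups is *finitary* if it commutes with filtered colimits. It is *0-finitary* if $\varinjlim \Phi(M_\lambda)=0$ whenever $\varinjlim M_\lambda=0$. A group $G$ has *cohomology almost everywhere finitary* if $H^n(G,-)$ is finitary for all large $n$. Call a CW-complex *eventually finite* if it has finitely many $n$-cells for each large $n$.

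### Previous results

By Bieri–Eckmann [2] and Brown [5], all the functors $H^n(G,-)$ are finitary if and only if $G$ is of type $\mathrm{FP}_\infty$. Kropholler [10] showed that for an $\mathbf{LH}\mathfrak F$-group the set of finitary degrees is finite or cofinite. Breaz and Žemlička [4] showed that $\operatorname{Ext}^1_R(M,-)$ commutes with directed unions exactly when $M$ is a summand of the sum of a finitely presented module and a projective module. The best topological result known to me is the following.

**Theorem (Hamilton [8]).** *For $G\in\mathbf{LH}\mathfrak F$ the following are equivalent: (i) $G$ has cohomology almost everywhere finitary; (ii) there is an eventually finite $K(G\times\mathbb Z,1)$; (iii) a $K(G,1)$ is dominated by an eventually finite complex.*

Hamilton leaves open whether (i) implies (ii) or (iii) for arbitrary groups. His theorem also does not decide whether $G$ itself has an eventually finite $K(G,1)$. We settle both questions.

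### New results

The first theorem applies to every group and treats each degree separately.

**Theorem A.** *Let $G$ be any group and $S$ any set of integers $\ge3$.*

1. *$H^n(G,-)$ is 0-finitary for all $n\in S$ if and only if a $K(G,1)$ is dominated by a CW-complex with finitely many $n$-cells for each $n\in S$.*
2. *$H^n(G,-)$ is finitary for all $n\in S$ if and only if a $K(G,1)$ is dominated by a CW-complex with finitely many $n$-cells and finitely many $(n+1)$-cells for each $n\in S$.*

The bound $3$ is sharp (Remark 2.4). The second theorem is an analogue of Wall's finiteness obstruction [14], one degree lower in $K$-theory.

**Theorem B.** *Let $G$ be any group such that $H^n(G,-)$ is finitary for all $n\ge d$, where $d\ge3$. There is an element $o(G)\in K_{-1}(\mathbb ZG)$, depending only on $G$, with the following properties.*

1. *If $o(G)=0$, some $K(G,1)$ has finitely many $n$-cells for each $n\ge\max(d,4)$.*
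2. *If $o(G)\ne0$, every $K(G,1)$ has infinitely many $n$-cells for every $n\ge d$.*
3. *If $H$ has a finite $K(H,1)$ of dimension $h$, then $H^n(G\times H,-)$ is finitary for $n\ge d+h$, and $o(G\times H)=\chi(H)\,i_*o(G)$, where $i:G\to G\times H$ is the inclusion.*

Together these answer Hamilton's question.

**Corollary 1.** *For any group $G$ and any $d\ge3$, the following are equivalent:*

- *(i) $H^n(G,-)$ is finitary for all $n\ge d$;*
- *(ii) some $K(G\times\mathbb Z,1)$ has finitely many $n$-cells for each $n\ge d+1$;*
- *(iii) a $K(G,1)$ is dominated by a CW-complex with finitely many $n$-cells for each $n\ge d$.*

The third theorem shows that the obstruction can be nonzero, even within $\mathbf{LH}\mathfrak F$.

**Theorem C.** *For every $r\ge1$ there is a group $N$ of type $\mathrm F_r$, with an $(r+2)$-dimensional $K(N,1)$, such that $G=N\times\mathbb Z/6$ has the following properties.*

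1. *$H^n(G,-)$ is finitary for all $n\ge r+3$.*
2. *Every $K(G,1)$ has infinitely many $n$-cells for every $n>r$.*
3. *$o(G)$ has infinite order.*

The group $N$ is of type FP over every field, but its Euler characteristics over $\mathbb F_2$ and $\mathbb F_3$ differ. This discrepancy produces the obstruction.

**Corollary 2.** *Let $H$ have a finite $K(H,1)$. Then $\chi(H)=0$ if and only if, for every $G$ with cohomology almost everywhere finitary, there is an eventually finite $K(G\times H,1)$.*

## 2. Proof of Theorem A

Fix a $K(G,1)$-complex $X$, with skeleta $X^n$.

**Lemma 2.1.** *Suppose that $X$ is dominated by a CW-complex $Z$ with finitely many $n$-cells. Then $H^n(G,-)$ is 0-finitary. If $Z$ also has finitely many $(n+1)$-cells, then $H^n(G,-)$ is finitary.*

*Proof.* Pull back the universal cover of $X$ along the domination $Z\to X$, and let $C$ be the cellular chain complex of the result. Then $C_j$ is a free $\mathbb ZG$-module on the $j$-cells of $Z$, and $H^n(G,-)$ is a natural retract of $\Phi=H^n\operatorname{Hom}_G(C,-)$.

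The functor $\Phi$ is a subquotient of the finitary functor $\operatorname{Hom}_G(C_n,-)$, so it is 0-finitary. It does not change if $C_{n-1}$ is replaced by a finitely generated free summand containing $\partial C_n$. Hence, if $C_{n+1}$ is also finitely generated, $\Phi$ is the middle cohomology of a complex of three finitary functors, and is finitary. ∎

**Lemma 2.2.** *If $n\ge1$ and $H^n(G,-)$ is finitary, then $H^{n+1}(G,-)$ is 0-finitary.*

*Proof.* This is standard dimension shifting. Suppose $\varinjlim M_\lambda=0$, and embed $M_\lambda$ naturally in the coinduced module $I_\lambda=\operatorname{Hom}_{\mathbb Z}(\mathbb ZG,M_\lambda)$. Then
$$\varinjlim H^{n+1}(G,M_\lambda)\cong\varinjlim H^n(G,I_\lambda/M_\lambda)\cong H^n(G,\varinjlim I_\lambda)\cong\varinjlim H^n(G,I_\lambda)=0.\qquad∎$$

**Lemma 2.3.** *Suppose that $n\ge3$ and $H^n(G,-)$ is 0-finitary. Then there is a subcomplex $X_n$, consisting of $X^{n-1}$ and finitely many $n$-cells, and a map $c_n:X^n\to X_n$ that is the identity on $X^{n-2}$.*

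*Proof.* For a finite set $\lambda$ of $n$-cells, put $X_\lambda=X^{n-1}\cup\lambda$. Since $n\ge3$, we have $\pi_1X_\lambda=G$. The groups $M_\lambda=\pi_{n-1}X_\lambda$ therefore form a filtered system of $\mathbb ZG$-modules. Its colimit is $\pi_{n-1}X^n=0$.

Let $z_\lambda\in H^n(X;M_\lambda)=H^n(G,M_\lambda)$ be the class of the obstruction cocycle for extending the inclusion $X^{n-1}\to X_\lambda$ over $X^n$. These classes are compatible as $\lambda$ grows, so $z_\lambda=0$ for some $\lambda$. By obstruction theory with local coefficients [15, §VI.5], the inclusion $X^{n-2}\to X_\lambda$ then extends over $X^n$. ∎

*Proof of Theorem A.* Lemma 2.1 gives both "if" statements. By Lemma 2.2, the "only if" statement in (2) follows from that in (1), applied to $S\cup(S+1)$.

So suppose that $H^n(G,-)$ is 0-finitary for all $n\in S$. For $n\in S$, take $X_n$ and $c_n$ from Lemma 2.3. For all other $n\ge3$, put $X_n=X^n$ and $c_n=\mathrm{id}$.

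We construct complexes $Z^n$ and maps $g_n:X^n\to Z^n$, starting with $Z^2=X^2$ and $g_2=\mathrm{id}$. Given $g_{n-1}$, let
$$Z^n=Z^{n-1}\cup_{g_{n-1}}X_n,\qquad g_n:\ X^n\xrightarrow{c_n}X_n\longrightarrow Z^n .$$
Thus $Z^n$ is obtained from $Z^{n-1}$ by attaching one $n$-cell for each $n$-cell of $X_n$. The complex $Z=\bigcup Z^n$ has finitely many $n$-cells for each $n\in S$.

The maps $g_n$ and $g_{n-1}$ agree on $X^{n-2}$. The sequence $(g_n)$ therefore stabilises on every skeleton and defines a map $g:X\to Z$. This map is the identity on $X^1$, and $Z^2=X^2$, so $g$ induces an isomorphism on $\pi_1$. As $X$ is aspherical, the inverse isomorphism is induced by a map $q:Z\to X$, and $qg\simeq\mathrm{id}_X$. ∎

In particular, for $d\ge3$:

$$H^n(G,-)\text{ is 0-finitary for all }n\ge d\iff H^n(G,-)\text{ is finitary for all }n\ge d.\tag{1}$$

**Remark 2.4.** Both parts of Theorem A fail for $S=\{2\}$. Suppose that $G$ is finitely generated and that $K(G,1)$ is dominated by a complex with finitely many 2-cells. Then $G$ is a retract of the free product of a finitely presented group and a free group. By finite generation, $G$ is a retract of a finitely presented group, so it is finitely presented. But there are groups of type FP that are not finitely presented [1].

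## 3. The obstruction

### 3.1. The Calkin category

Let $R$ be a ring. Call a map between projective $R$-modules *small* if it factors through a finitely generated free module. Equivalently, its image lies in a finitely generated submodule. Write $f\equiv g$ if $f-g$ is small.

The *Calkin category* $\mathcal C_R$ is the idempotent completion of the category of projective modules modulo small maps. We use the description
$$K_{-1}(R)=K_0(\mathcal C_R)$$
from Drinfeld [6, §3.3.1], where the set-theoretic issues are also addressed. It goes back to ideas of Karoubi and agrees with the usual definitions. Our obstruction is analogous to Drinfeld's class of a Tate module.

Every projective module has class zero in $K_0(\mathcal C_R)$, by the Eilenberg swindle. If an object $B$ has class zero, then $B\oplus Y\cong Y$ for some object $Y$. Since $Y$ is a summand of a free module $F$, it follows that $B\oplus F\cong F$.

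Call a complex $P$ of projective modules *essentially bounded* if it is homotopy equivalent, over $\mathcal C_R$, to a bounded complex $B_*$. In that case put
$$e(P)=\sum_j(-1)^j[B_j]\in K_{-1}(R).$$
This is well defined, because the Euler characteristic of a bounded complex over an additive category is a homotopy invariant. The cone of a map $P\to P'$ of essentially bounded complexes is essentially bounded, with invariant $e(P')-e(P)$. The invariant $e$ is also compatible with extension of scalars.

### 3.2. Resolutions

Let $P$ be a projective resolution of an $R$-module $M$. The next lemma is a variant of a splitting criterion in [4].

**Lemma 3.1.** *If $n\ge1$ and $\operatorname{Ext}^n_R(M,-)$ is 0-finitary, there are maps $\alpha:P_{n-1}\to P_n$ and $\beta:P_n\to P_{n+1}$ with*
$$1_{P_n}\equiv\alpha\partial_n+\partial_{n+1}\beta .$$

*Proof.* As $U$ ranges over the finitely generated submodules of $P_n$, the modules $K_U=P_n/(U+\partial P_{n+1})$ have colimit zero. The projections $P_n\to K_U$ are compatible cocycles. So for some $U$ the projection is a coboundary $\bar\alpha\partial_n$.

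Lift $\bar\alpha$ to $\alpha:P_{n-1}\to P_n$. Then $1-\alpha\partial_n$ has image in $U+\partial P_{n+1}$. Choose a surjection $R^a\to U$ with $a$ finite, and lift $1-\alpha\partial_n$ through $R^a\oplus P_{n+1}\to U+\partial P_{n+1}$. The second component of the lift is $\beta$. ∎

For the rest of this subsection, assume that $\operatorname{Ext}^n_R(M,-)$ is 0-finitary for all $n\ge d$, where $d\ge1$.

Work in $\mathcal C_R$, and let $n\ge d$. Lemma 3.1 gives $\partial_n\alpha\partial_n=\partial_n$, so $\partial_n\alpha$ is idempotent. Let $B_{n-1}$ be its image. Then $\partial_n$ factors as a split epimorphism $P_n\to B_{n-1}$ followed by a split monomorphism $B_{n-1}\to P_{n-1}$.

Any morphism $x$ into $P_n$ with $\partial_nx=0$ satisfies $x=\partial_{n+1}\beta x$. Hence $B_n\to P_n$ is a kernel of $P_n\to B_{n-1}$, and $P_n\cong B_n\oplus B_{n-1}$. It follows that, for each $n\ge d$, the complex $P$ is the direct sum of a contractible complex and
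$$0\to B_{n-1}\to P_{n-1}\to\dots\to P_0\to0.$$
So $P$ is essentially bounded. We define $o(M)=e(P)$, which is independent of the resolution and additive on direct sums. Since $[P_j]=0$,
$$o(M)=(-1)^n[B_{n-1}]\qquad\text{for every }n\ge d.\tag{2}$$

**Proposition 3.2.** *If $P_n$ is finitely generated for some $n\ge d$, then $o(M)=0$. Conversely, if $o(M)=0$, then $M$ has a projective resolution that is finitely generated and free in every degree $\ge d$.*

*Proof.* A finitely generated $P_n$ is zero in $\mathcal C_R$, and hence so is its summand $B_{n-1}$. With (2), this proves the first assertion.

Suppose that $o(M)=0$. Then $B_{d-1}\oplus F\cong F$ for some free module $F$. After adding the complex $F\xrightarrow{1}F$ to $P$ in degrees $d$ and $d-1$, we may assume that $B_{d-1}\cong F$. The split factorisation of $\partial=\partial_d$ then gives module maps $\sigma:F\to P_d$ and $\rho:P_{d-1}\to F$ with
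$$\rho\partial\sigma\equiv1_F,\qquad\partial\sigma\rho\partial\equiv\partial .$$

Write $F=F_0\oplus F_1$, with both summands free, where $F_0$ is finitely generated and contains the image of $\rho\partial\sigma-1$. Replace $F$ by $F_1$, restricting $\sigma$ and projecting $\rho$. Now $\rho\partial\sigma=1$ holds exactly. The second congruence persists, because $\sigma\rho$ has changed by a small map.

Let $E$ be the complex $F\xrightarrow1F$ in degrees $d$ and $d-1$. The chain maps
$$(\sigma,\partial\sigma):E\to P,\qquad(\rho\partial,\rho):P\to E$$
compose to $1_E$. So the kernel $P'$ of the second map is again a projective resolution of $M$. On $P'_d=\ker(\rho\partial)$ the differential agrees with $\partial-\partial\sigma\rho\partial$, so it is small.

We finish by induction. Suppose that we have a resolution in which $\partial_n$ is small, for some $n\ge d$. Lemma 3.1 gives $1\equiv\partial_{n+1}\beta$. Hence $\operatorname{im}\partial_n\cong\operatorname{coker}\partial_{n+1}$ is finitely generated. Keep the terms of degree less than $n$, choose a finitely generated free module in degree $n$, and continue the resolution arbitrarily. The new $\partial_{n+1}$ is small, so the process can be repeated. ∎

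### 3.3. Proof of Theorem B

Define $o(G)=o(\mathbb Z)$, where $\mathbb Z$ is the trivial $\mathbb ZG$-module. Part (2) follows from the first assertion of Proposition 3.2.

For (1), we may assume $d\ge4$. Let $Y$ be a presentation 2-complex of $G$, and put $M=\pi_2Y=H_2\widetilde Y$. This is a third syzygy of $\mathbb Z$. Hence $\operatorname{Ext}^j_{\mathbb ZG}(M,-)\cong H^{j+3}(G,-)$ for $j\ge1$, and $o(M)=-o(G)=0$ by (2). By Proposition 3.2, $M$ has a projective resolution $P$ that is finitely generated and free in degrees $\ge d-3$.

Choose a free module $F$ such that $P_j\oplus F$ is free for all $j<d-3$. Add $F\xrightarrow1F$ in degrees $j$ and $j-1$ for each $1\le j<d-3$, and add one further copy of $F$ in degree $0$. The result is a free resolution of $M\oplus F$, unchanged in degrees $\ge d-3$.

Wedge 2-spheres onto $Y$ so that its second homotopy group becomes $M\oplus F$. We now realise the resolution by attaching cells, with its term of degree $j$ giving the $(j+3)$-cells. This is possible inductively: the universal cover of the $n$-skeleton is $(n-1)$-connected, so every cellular $n$-cycle is spherical by the Hurewicz theorem. The final complex has a simply connected, acyclic universal cover. It is therefore a $K(G,1)$, and it has finitely many $n$-cells for each $n\ge d$.

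For (3), consider the spectral sequence
$$H^a(H,H^b(G,M))\Rightarrow H^{a+b}(G\times H,M).$$
In total degree at least $d+h$, only terms with $b\ge d$ are nonzero. These terms are finitary in $M$. Thus $H^n(G\times H,-)$ is 0-finitary for $n\ge d+h$, and hence finitary by (1).

Let $P$ be a free resolution of $\mathbb Z$ over $\mathbb ZG$, and put $P'=\mathbb Z[G\times H]\otimes_{\mathbb ZG}P$. Tensoring $P$ with the cellular chains of the universal cover of a finite $K(H,1)$ gives a resolution for $G\times H$. This resolution is an iterated mapping cone, with one copy of $P'$, shifted by $j$, for each $j$-cell of $K(H,1)$. Its invariant is therefore $\chi(H)e(P')=\chi(H)i_*o(G)$. ∎

*Proof of Corollary 1.* Theorem A gives (i)⇔(iii). Theorem B(3) with $H=\mathbb Z$, followed by Theorem B(1) for $G\times\mathbb Z$, gives (i)⇒(ii). Finally, (ii)⇒(i) follows from Lemma 2.1 and the natural isomorphism
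$$H^n(G,M)\cong H^{n+1}(G\times\mathbb Z,M[t^{\pm1}]).$$
This isomorphism holds because $H^*(\mathbb Z,M[t^{\pm1}])$ is $M$, concentrated in degree $1$. ∎

## 4. The group $N$

Fix $r\ge1$. We construct $N$ as the kernel of a perturbed Bestvina–Brady character on a graph-wreath product in the sense of [11].

### 4.1. Construction

The mapping torus of a based degree-two map $S^r\to S^r$ is homotopy equivalent to a finite simplicial complex of dimension $r+1$ [9, Theorem 2C.5]. Let $L$ be the barycentric subdivision of the corresponding infinite cyclic cover. It is a flag complex, and the deck group $\langle t\rangle$ acts freely on its simplices with finitely many orbits.

Put $\Lambda=\mathbb Z[t^{\pm1}]$. The complex $L$ is homotopy equivalent to a bi-infinite telescope of degree-two maps. With a suitable choice of the generator $t$, it has the following properties.

- **(L1)** $L$ is $(r-1)$-connected, and its only nonzero reduced homology group is $H_r(L)=\mathbb Z[1/2]$.
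- **(L2)** The finite free $\Lambda$-complex $C_*(L)$ is homotopy equivalent to the direct sum of $\Lambda\xrightarrow{t-1}\Lambda$ in degrees $1,0$ and $\Lambda\xrightarrow{2t-1}\Lambda$ in degrees $r+1,r$.

Let $A$ be the right-angled Artin group of $L$: its generators are the vertices of $L$, and adjacent vertices commute. Put
$$\Gamma=A\rtimes\langle t\rangle .$$

In this section $X$ denotes the universal cover of the Salvetti complex of $A$. It is a contractible cube complex of dimension $r+2$. (See [1] for finite flag complexes; the general case follows by taking the union over finite full subcomplexes.) The vertex set of $X$ is $A$. For each $a\in A$ and each simplex $\sigma$ of $L$, there is a cube with vertices $a\prod_{v\in\tau}v$, for $\tau\subseteq\sigma$.

The group $\Gamma$ acts on $X$. It is transitive on vertices, with stabiliser $\langle t\rangle$. It acts freely, with finitely many orbits, on the cubes of positive dimension. Hence $\Gamma$ is of type $\mathrm F_\infty$ [7, Theorem 7.3.1].

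With the convention $C_{-1}(L)=\mathbb Z$, we have $C_n(X)=\mathbb Z\Gamma\otimes_\Lambda C_{n-1}(L)$, with differential
$$D(g\otimes[v_1,\dots,v_n])=\sum_{i=1}^n(-1)^{i-1}g(v_i-1)\otimes[v_1,\dots,\widehat{v_i},\dots,v_n].\tag{3}$$

For $m\ge1$, define homomorphisms $\xi_m^\pm:\Gamma\to\mathbb Z$ by
$$\xi_m^\pm(v)=m\quad\text{for every vertex }v\text{ of }L,\qquad\xi_m^\pm(t)=\pm1.$$
Let $N_m=\ker\xi_m^+$. This group meets every conjugate of $\langle t\rangle$ trivially, so it acts freely on $X$. Thus $X/N_m$ is a $K(N_m,1)$ of dimension $r+2$.

### 4.2. Homology

**Lemma 4.1.** *The group $H_i(N_m;\mathbb Z)$ is finitely generated for $i\ne r+1$. The group $H_{r+1}(N_m;\mathbb Z)$ maps onto $\mathbb Z[1/2]$ with finitely generated kernel.*

*Proof.* By (3), $C_n(X/N_m)=C_{n-1}(L)$, with differential $(t^m-1)\partial$. The differential from degree $1$ to degree $0$ is zero. Let $Z_i$ and $B_i$ be the cycles and boundaries of the unaugmented complex $C_*(L)$. Since $t^m-1$ is injective on free $\Lambda$-modules, $H_{i+1}(N_m)=Z_i/(t^m-1)B_i$ for $i\ge0$. So there is an exact sequence
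$$0\to B_i/(t^m-1)B_i\to H_{i+1}(N_m)\to H_i(L)\to0 .$$
The left term is finitely generated over $\Lambda/(t^m-1)$, and hence over $\mathbb Z$. Now apply (L1). ∎

### 4.3. Finiteness properties

Let $k$ be $\mathbb F_2$ or $\mathbb Z[1/2]$. For $\xi:\Gamma\to\mathbb Z$, the *Novikov ring* $\widehat{k\Gamma}_\xi$ consists of the formal sums $\sum a_gg$, with $a_g\in k$, such that for each $c$ only finitely many $g$ have $a_g\ne0$ and $\xi(g)\le c$.

**Lemma 4.2.** *For all large $m$, we have $H^*(\Gamma,W)=0$ whenever $W$ is a module over the Novikov ring of $\xi_m^+$ or of $-\xi_m^+$.*

*Proof.* The automorphism of $\Gamma$ that fixes $t$ and inverts every $v$ interchanges $-\xi_m^+$ and $\xi_m^-$. It therefore suffices to treat $\xi=\xi_m^+$ and $\xi=\xi_m^-$. Let $\Omega$ be the Laurent series ring $k((t))$ in the first case and $k((t^{-1}))$ in the second. Then $\Omega$ is a subring of $\widehat R=\widehat{k\Gamma}_\xi$.

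Since $2$ is either zero or invertible in $k$, both $t-1$ and $2t-1$ are units of $\Omega$. By (L2), the complex $\Omega\otimes_\Lambda C_*(L)$ has a chain contraction $s$. We choose $s$ independently of $m$.

Let $C'=C_*(X,X^0)$, a finite free $\mathbb Z\Gamma$-complex. By (3), its differential is $D=D_1-D_0$, where $D_0=1\otimes\partial$ and $D_1$ collects the terms with coefficient $gv_i$. Extend $s$ to $\widehat R\otimes_{\mathbb Z\Gamma}C'$. Then $D_0s+sD_0=1$, so
$$-(Ds+sD)=1-E,\qquad\text{where }E=D_1s+sD_1 .$$

Fix a $\Lambda$-basis of $C_*(L)$. There is a constant $c$, independent of $m$, with two properties:

- the matrix entries of $s$ are supported in $\{\xi\ge-c\}$;
- the matrix entries of $D_1$ are integer combinations of elements $vt^j$ with $|j|\le c$.

The entries of $E$ are therefore supported in $\{\xi\ge m-2c\}$. For $m>2c$, the series $\sum_{j\geq0} E^j$ converges over $\widehat R$ and inverts $1-E$. So $1-E$ is a null-homotopic chain automorphism, and $\widehat R\otimes C'$ is contractible.

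It follows that $\operatorname{Hom}_\Gamma(C',W)$ is acyclic for every $\widehat R$-module $W$. The long exact sequence in equivariant cohomology of the pair $(X,X^0)$ now gives $H^*(\Gamma,W)\cong H^*(\langle t\rangle,W)$. The latter vanishes because $t-1$ acts invertibly on $W$. ∎

The next step is an instance of the Novikov-ring finiteness criterion of Sikorav and Ranicki (see [12]). We include a proof.

**Lemma 4.3.** *For all large $m$, every functor $H^n(N_m,-)$ is finitary on $kN_m$-modules.*

*Proof.* Write $N=N_m$ and $\xi=\xi_m^+$, and let $M$ be a $kN$-module. We have
$$\operatorname{Ind}_N^\Gamma M=\bigoplus_{j\in\mathbb Z}t^j\otimes M,\qquad\operatorname{Coind}_N^\Gamma M\cong\prod_{j\in\mathbb Z}t^j\otimes M,$$
and $g\in\Gamma$ shifts the index $j$ by $\xi(g)$.

Let $W^+$ and $W^-$ be the submodules of the product consisting of the sequences that vanish for $j\ll0$ and for $j\gg0$, respectively. They are modules over the Novikov rings of $\xi$ and $-\xi$. There is a natural exact sequence
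$$0\to\operatorname{Ind}M\to W^+\oplus W^-\to\operatorname{Coind}M\to0 .$$
Shapiro's lemma and Lemma 4.2 give natural isomorphisms
$$H^n(N,M)\cong H^n(\Gamma,\operatorname{Coind}M)\cong H^{n+1}(\Gamma,\operatorname{Ind}M).$$
The last functor is finitary in $M$, because $\Gamma$ is of type $\mathrm F_\infty$. ∎

Every field is an algebra over $\mathbb F_2$ or over $\mathbb Z[1/2]$. So, by Brown's criterion [5], $N_m$ is of type FP over every field when $m$ is large.

**Lemma 4.4.** *For all large $m$, the group $N_m$ is of type $\mathrm F_r$.*

*Proof.* Define $\phi:\Gamma\to\mathbb Z$ by $\phi(v)=1$ and $\phi(t)=0$. Its restriction to $A=X^0$ extends to a function $f:X\to\mathbb R$ that is affine on cubes and satisfies $f(gx)=\phi(g)+f(x)$. This is a Morse function whose ascending and descending links are all isomorphic to $L$.

By the Bestvina–Brady Morse lemma [1, §2], $X$ is obtained up to homotopy from the level set $f^{-1}(1/2)$ by coning off copies of $L$. Since $X$ is contractible and $L$ is $(r-1)$-connected, the level set is $(r-1)$-connected. The group $\ker\phi$ acts on it freely and cocompactly, so $\ker\phi$ is of type $\mathrm F_r$.

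We now use two standard facts about the Bieri–Neumann–Strebel–Renz invariant of a group $\Gamma$ of type $\mathrm F_r$ [3, 13]:

- $\Sigma^r(\Gamma)$ is an open subset of $\operatorname{Hom}(\Gamma,\mathbb R)\setminus\{0\}$, invariant under positive scalars;
- a nonzero $\xi:\Gamma\to\mathbb Z$ has kernel of type $\mathrm F_r$ if and only if both $\xi$ and $-\xi$ lie in $\Sigma^r(\Gamma)$.

Thus $\pm\phi\in\Sigma^r(\Gamma)$. Since $\xi_m^+/m\to\phi$, we have $\pm\xi_m^+\in\Sigma^r(\Gamma)$ for all large $m$. ∎

## 5. Proof of Theorem C

Choose $m$ so large that Lemma 4.3 holds for both rings $k$ and Lemma 4.4 holds. Put $N=N_m$ and $G=N\times\mathbb Z/6$. The group $G$ acts on the finite-dimensional contractible complex $X$ with finite stabilisers, so it lies in $\mathbf{LH}\mathfrak F$.

For part (1), consider the spectral sequence
$$H^a(N,H^b(\mathbb Z/6,M))\Rightarrow H^{a+b}(G,M).$$
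In total degree at least $r+3$, only terms with $b\ge1$ are nonzero. For such $b$, the functor $H^b(\mathbb Z/6,M)$ is finitary in $M$ and is killed by $6$. It is therefore naturally the sum of an $\mathbb F_2N$-module and an $\mathbb F_3N$-module. By Lemma 4.3, all these terms of the spectral sequence are finitary in $M$. Hence $H^n(G,-)$ is 0-finitary for $n\ge r+3$, and so finitary by (1).

Parts (2) and (3) follow from the next proposition. Its proof follows an Euler characteristic around the loop formed by the four components of $\operatorname{Spec}\mathbb Z[\mathbb Z/6]$; compare the dimension torsor in [6, §3.5].

**Proposition 5.1.** *Let $j\ge1$, and let $P$ be a projective resolution of the trivial $\mathbb ZG$-module $\mathbb Z^j$. Then $P_{n+1}$ is not finitely generated for any $n\ge r+1$.*

*Proof.* Let $\omega$ be a primitive cube root of unity. The ring $\mathcal O=\mathbb Z[\omega]$ is a principal ideal domain, with residue fields
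$$k_2=\mathcal O/2\cong\mathbb F_4,\qquad k_3=\mathcal O/(1-\omega)\cong\mathbb F_3.$$
For $\zeta\in\{1,-1,\omega,-\omega\}$, let $\mathcal O_\zeta$ be the $G$-module $\mathcal O$ on which $N$ acts trivially and a fixed generator of $\mathbb Z/6$ acts by $\zeta$.

*Step 1: the homology of $G$.* The group $H_b(\mathbb Z/6,\mathcal O_\zeta)$ is finite unless $b=0$ and $\zeta=1$. By Lemma 4.1 and the universal coefficient theorem, the homology groups of $N$ with finite trivial coefficients are finite. The spectral sequence
$$H_a(N,H_b(\mathbb Z/6,\mathcal O_\zeta))\Rightarrow H_{a+b}(G,\mathcal O_\zeta)$$
therefore shows that $H_i(G,\mathcal O_\zeta)$ is finite for $\zeta\ne1$. It also shows that the split surjection $H_i(G,\mathcal O_1)\to H_i(N;\mathbb Z)\otimes\mathcal O$ has finite kernel.

*Step 2: truncation.* Suppose that $P_{n+1}$ is finitely generated for some $n\ge r+1$. Put
$$Q_\zeta=\mathcal O_\zeta\otimes_{\mathbb ZG}(P_n\to\dots\to P_0),$$
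a bounded complex of free $\mathcal O$-modules. For $i<n$ we have $H_i(Q_\zeta)=H_i(G,\mathcal O_\zeta)^j$. The module $H_n(Q_\zeta)$ maps onto $H_n(G,\mathcal O_\zeta)^j$, and the kernel is the image of $\mathcal O_\zeta\otimes_{\mathbb ZG} P_{n+1}$, which is finitely generated.

By Step 1 and Lemma 4.1, every $H_i(Q_\zeta)$ is finitely generated, with one exception: $H_{r+1}(Q_1)$ maps onto $\mathcal O[1/2]^j$ with finitely generated kernel.

*Step 3: Euler characteristics.* For $p\in\{2,3\}$ and an $\mathcal O$-module $U$, put
$$\epsilon_p(U)=\dim_{k_p}(k_p\otimes_{\mathcal O}U)-\dim_{k_p}\operatorname{Tor}_1^{\mathcal O}(k_p,U),$$
whenever both dimensions are finite. This is additive on short exact sequences, and it equals the rank of $U$ when $U$ is finitely generated. Moreover,
$$\epsilon_2(\mathcal O[1/2])=0,\qquad\epsilon_3(\mathcal O[1/2])=1.$$

By Step 2 and the universal coefficient theorem, $k_p\otimes_{\mathcal O}Q_\zeta$ has finite-dimensional homology, with Euler characteristic
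$$e_p(\zeta)=\sum_i(-1)^i\epsilon_p(H_i(Q_\zeta)).$$
Step 2 now gives
$$e_2(\zeta)=e_3(\zeta)\quad\text{for }\zeta\ne1,\qquad e_3(1)-e_2(1)=(-1)^{r+1}j.\tag{4}$$

On the other hand, the complex $k_p\otimes_{\mathcal O}Q_\zeta$ depends only on the image of $\zeta$ in $k_p$. We have $-1=1$ in $k_2$ and $\omega=1$ in $k_3$. Using these identifications and the first part of (4) alternately, we obtain
$$e_2(1)=e_2(-1)=e_3(-1)=e_3(-\omega)=e_2(-\omega)=e_2(\omega)=e_3(\omega)=e_3(1).$$
This contradicts the second part of (4). ∎

Taking $j=1$ shows that every $K(G,1)$ has infinitely many cells in each dimension at least $r+2$. It also has infinitely many $(r+1)$-cells, because $H_{r+1}(G;\mathbb Z)$ maps onto $\mathbb Z[1/2]$. This proves part (2).

If $j\,o(G)=0$ for some $j\ge1$, then $o(\mathbb Z^j)=0$. Proposition 3.2 would then give a resolution forbidden by Proposition 5.1. This proves part (3) and completes the proof of Theorem C. ∎

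*Proof of Corollary 2.* If $\chi(H)=0$, apply parts (3) and (1) of Theorem B. If $\chi(H)\ne0$, take $G$ from Theorem C. The map $i_*$ is injective, since $G$ is a retract of $G\times H$. Hence $o(G\times H)=\chi(H)i_*o(G)\ne0$, and Theorem B(2) shows that no $K(G\times H,1)$ is eventually finite. ∎
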